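\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\MCG}{\mathrm{Mod}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\Fib}{\mathrm{Fib}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Log}{Log}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
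\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Skein modules of random $3$-manifolds]{A law of large numbers for the
Kauffman skein modules of random $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the Kauffman bracket skein module $\Sk(M)$ of a
typical closed $3$-manifold. For a random Heegaard splitting of any genus
$g\geqslant2$, the dimension of $\Sk(M)$ equals the degree of the gluing map
on the $\mathrm{SL}_2(\C)$-character variety, up to a factor bounded in
probability. It follows that the dimension grows exponentially at a
deterministic rate, and that $\log\dim\Sk(M)$ is asymptotic to a positive
multiple of the hyperbolic volume.
\end{abstract}

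\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ be an oriented $3$-manifold and $R$ a commutative ring with a
unit~$A$. The skein module $\Sk(M,R)$ of Przytycki and Turaev is generated by
the isotopy classes of framed links in $M$, subject to the Kauffman relations
\[ L_\times=A\,L_0+A^{-1}L_\infty,\qquad
   L\sqcup\bigcirc=-(A^2+A^{-2})\,L. \]
We write $K=\QQ(A)$ and $\Sk(M)=\Sk(M,K)$. When $M$ is closed, $\Sk(M)$ has
finite dimension, as Witten predicted \cite{GJS,BD,JR}.

Detcherry and Wolff \cite{DW}, completing work of Gilmer and Masbaum
\cite{GM}, showed that this dimension is $2^{2g+1}+2g-1$ for the product of a
genus $g$ surface and a circle. They asked for an interpretation of the
dimension in general. Exact values are known in a few other families, such as
lens spaces \cite{HP}, torus bundles \cite{Kin} and fillings of some knots
\cite{DKS,Kit}. There are also bounds valid for all~$M$. Gunningham and
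Safronov \cite{GS} identify a quotient of the skein module with a group in
sheaf-theoretic Floer homology, and Detcherry \cite{Det} bounds the dimension
below by the number of isolated characters of $\pi_1(M)$. Belletti \cite{Bel}
bounds it above by $B^{3g-3}$, where $B$ counts intersections in a Heegaard
diagram of genus~$g$. These bounds leave open how large the dimension of a
typical skein module is, and how it compares with the geometry of~$M$.

In this article we answer both questions for the random $3$-manifolds of
Dunfield and Thurston \cite{DT}. Throughout, $\Sigma$ is a closed oriented
surface of genus $g\geqslant2$, bounding a handlebody $H$, and $m=3g-3$. For
$\varphi$ in the mapping class group $\MCG(\Sigma)$, let $M(\varphi)$ be the
union of two copies of $H$ glued by $\varphi$, and let $B(\varphi)$ be the
mapping torus of~$\varphi$. We fix a symmetric probability measure $\nu$ on
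$\MCG(\Sigma)$ whose support is a finite generating set. We write $\omega_n$
for the product of $n$ independent elements of law~$\nu$.

A mapping class acts by a polynomial automorphism on the
$\mathrm{SL}_2(\C)$-character variety $\cX$ of~$\Sigma$. We fix an embedding
$\cX\subset\C^s$ by trace functions, and let $\deg\varphi$ be the degree of
the graph of this automorphism in~$\C^{2s}$. Our main result is that this
classical quantity governs the skein module.

\begin{theorem}\label{thm:degree}
\begin{enumerate}
\item There is a constant $C$ such that, for every $\varphi\in\MCG(\Sigma)$,
\[ \dim\Sk(M(\varphi))\leqslant C\deg\varphi. \]
\item For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,
with probability at least $1-\varepsilon$,
\[ \dim\Sk(M(\omega_n))\geqslant c\deg\omega_n
\quad\text{and}\quad
\dim\Sk(B(\omega_n))\geqslant c\deg\omega_n. \]
\end{enumerate}
\end{enumerate}
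\end{theorem}

The degree is submultiplicative, so $\frac1n\log\deg\omega_n$ converges almost
surely to a constant $\Lambda=\Lambda(\nu)$, the algebraic entropy of the walk
on~$\cX$. Let $\ell>0$ be the drift of the walk in the Teichm\"uller metric.

\begin{theorem}\label{thm:LLN}
We have $\ell\leqslant\Lambda\leqslant(3g-3)\ell$, and
\[ \frac1n\log\dim\Sk(M(\omega_n))\longrightarrow\Lambda
\quad\text{in probability.} \]
\end{theorem}

The manifold $M(\omega_n)$ is hyperbolic with probability tending to one
\cite{Mah}, and Viaggi \cite{Via} proved a law of large numbers for its
volume. Hence the dimension of a typical skein module measures the volume.

\begin{corollary}\label{cor:volume}
There is a constant $\kappa=\kappa(\nu)\geqslant\frac1{6\pi(g-1)}$ such that
\[ \frac{\log\dim\Sk(M(\omega_n))}{\Vol(M(\omega_n))}\longrightarrow\kappa
\quad\text{in probability.} \]
\end{corollary}

The upper bound builds on Belletti's counting argument. We combine it with a
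specialization to a root of unity, where the growth of the skein algebra can
be read on the character variety. The latter step imitates the reduction of
$D$-modules modulo~$p$.

For the lower bound, we find two multitwists inside the random word and drill
out their curves. The skein module of the resulting link exterior has a rank
at least comparable to $\deg\omega_n$. An index formula then shows that this
rank survives Dehn filling, except for at most $24$ integer slopes on each
cusp. This is a skein analogue of the Culler--Shalen norm \cite{CGLS}.
Kitaeff \cite{Kit} computed skein modules for all but finitely many fillings
of a fixed knot, under a finite generation hypothesis. Here it is essential
that no such hypothesis is needed, and that the number of exceptions does not
depend on the manifold.

Let us say what is not proved. The lower bound is probabilistic, and we do not
know whether a bound on $\dim\Sk(M)$ bounds the volume of every closed
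hyperbolic manifold. We do not obtain almost sure convergence in
Theorem~\ref{thm:LLN}. For mapping tori we only prove the lower bound.

Section~\ref{sec:degree} defines the degree and compares it with the
Teichm\"uller distance. Section~\ref{sec:upper} proves the upper bound.
Section~\ref{sec:fillings}, which applies to any link exterior, treats Dehn
fillings. Section~\ref{sec:lower} gives a lower bound for most multitwists of
a given gluing, and Section~\ref{sec:random} deduces the three statements
above. The letters $c,C$ denote positive constants which may change from line
to line, and which never depend on~$\varphi$.

\section{The degree of a mapping class}
\label{sec:degree}

\subsection{A filtration of the skein algebra}
From now on $R=\QQ[A^{\pm1}]$. The skein algebra
$\cA_R=\Sk(\Sigma\times[0,1],R)$ is free over $R$, with basis the multicurves.
We write $\cA$ for its extension to $K$, and $\cA_\zeta$ for its
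specialization at $A=\zeta\in\C^*$. These algebras have no zero divisors
\cite{PS}. Moreover $\cA_{-1}=\C[\cX]$, where a curve corresponds to minus its
trace \cite{Bul,CM}. The variety $\cX$ is irreducible of dimension~$2m$.

Choose a triangulation of $\Sigma$ with one vertex. Let $F_N$ be the span of
the multicurves that can be drawn so as to cross its edges at most $N$ times.
We use the same notation for all coefficient rings. This crossing number is
comparable to hyperbolic length, so $F_N$ has rank at most $CN^{2m}$ for
$N\geqslant1$.

\begin{lemma}[Abdiel--Frohman \cite{AF}]\label{lemma:AF}
There are simple closed curves $z_1,\dots,z_s$ and positive integers
$w_1,\dots,w_s$ with the following properties. For $u\in\N^s$, put
$z^u=z_1^{u_1}\cdots z_s^{u_s}$ and $|u|=\sum w_iu_i$. Then $F_N$ is spanned
over $R$ by the $z^u$ with $|u|\leqslant N$, and $z^uz^v$ is a unit multiple
of $z^{u+v}$ modulo $F_{|u|+|v|-1}$.
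\end{lemma}

This is proved in \cite{AF} for $\Sigma$ minus the vertex, where the leading
term of a product is obtained by adding normal coordinates. It passes to the
quotient $\cA_R$. We may assume that the $z_j$ fill~$\Sigma$.

\begin{definition}
The \emph{degree} $\deg\varphi$ is the degree of the image of the closed
embedding
$(z_1,\dots,z_s,\varphi(z_1),\dots,\varphi(z_s))\colon\cX\to\C^{2s}$.
\end{definition}

Let $U\subset\C[\cX]$ be the span of $1,z_1,\dots,z_s$. The product of two
subspaces of an algebra means the span of the products of their elements. By
the theory of the Hilbert polynomial,
\begin{equation}\label{eq:hilbert}
\dim\,(U+\varphi U)^N\sim\deg\varphi\cdot\frac{N^{2m}}{(2m)!}
\qquad(N\to\infty).
\end{equation}

\subsection{Comparison with the Teichm\"uller distance}
Fix a point $o$ of Teichm\"uller space, and let $d(\varphi)$ be the
Teichm\"uller distance from $o$ to $\varphi o$, that is, half the logarithm of
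the least quasiconformal dilatation.

\begin{proposition}\label{prop:degree}
For all $\varphi,\psi\in\MCG(\Sigma)$ we have
$\deg(\varphi\psi)\leqslant\deg\varphi\cdot\deg\psi$ and
\[ c\,e^{d(\varphi)}\leqslant\deg\varphi\leqslant C\,e^{m\,d(\varphi)}. \]
\end{proposition}

\begin{proof}
The graph of $\varphi\psi$ is a linear projection of a linear section of the
product of the two graphs. So the first claim is B\'ezout's inequality.

The square root of the extremal length $\Ext_o(\gamma)$ is comparable to
$\sum_ji(\gamma,z_j)$, and $i(\gamma,\gamma')^2\leqslant
\Ext_o(\gamma)\Ext_o(\gamma')$. Therefore
\[ \Ext_o(\varphi\gamma)^{1/2}\leqslant C\sum_k i(\gamma,\varphi^{-1}z_k)
\leqslant C\Ext_o(\gamma)^{1/2}\max_{j,k}i(\varphi z_j,z_k). \]
By Kerckhoff's formula \cite{Ker}, there are $\beta=\varphi(z_j)$ and $z_k$
with $I=i(\beta,z_k)\geqslant ce^{d(\varphi)}$.

Restrict the functions of $\C[\cX]$ to a lift of Teichm\"uller space, which is
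Zariski dense. After a twist of length $t$ along $z_k$, each becomes a Laurent
polynomial in $e^{t/2}$ with real analytic coefficients. Let $\delta(f)$ be
its top exponent. Then $\delta$ is additive on products, $\delta(\beta)=I$,
and $|\delta(f)|\leqslant C_0N$ for non-zero $f\in U^N$. Put
$J=\lfloor2C_0N/I\rfloor+1$. The subspaces $U^N\beta^{aJ}$ with
$0\leqslant a\leqslant N/J$ have disjoint ranges of $\delta$, so their sum is
direct. They lie in $(U+\varphi U)^{2N}$, each has dimension at least
$cN^{2m}$, and $N/J$ tends to $I/2C_0$. By \eqref{eq:hilbert},
$\deg\varphi\geqslant cI$.

Let $o'$ be the midpoint of $o$ and $\varphi o$. At $o'$, all the curves $z_j$
and $\varphi(z_j)$ have $\Ext^{1/2}\leqslant Ce^{d(\varphi)/2}$. Resolving
crossings does not increase length in any conformal metric. So
$(U+\varphi U)^N$ lies in the span of the multicurves with
$\Ext_{o'}^{1/2}\leqslant CNe^{d(\varphi)/2}$. The number of multicurves with
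$\Ext_{o'}^{1/2}\leqslant L$ is asymptotic to a constant times $L^{2m}$, and
this constant does not depend on $o'$, by a theorem of Mirzakhani (see
\cite{Dum}). The upper bound follows.
\end{proof}

\section{The upper bound}
\label{sec:upper}

\subsection{Passing to a root of unity}
We first show that the degree controls growth in the non-commutative algebra
$\cA$ as well.

\begin{proposition}\label{prop:growth}
We have $\displaystyle\limsup_{N\to\infty}N^{-2m}
\dim_K\big(F_N\,\varphi(F_N)\big)\leqslant C\deg\varphi$.
\end{proposition}

The dimension of this subspace may drop when $A$ is specialized, so we cannot
just put $A=-1$. However, it drops for only finitely many values of~$A$, in
the following sense.

\begin{lemma}\label{lemma:flat}
Fix $\varphi$. For all but finitely many roots of unity $\zeta$, and all $N$,
the dimension of $F_N\varphi(F_N)$ in $\cA$ is at most the dimension of
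$F_{2N}\varphi(F_{2N})$ in $\cA_\zeta$.
\end{lemma}

\begin{proof}
For $u=(u',u'')\in\N^{2s}$ put $b_u=z^{u'}\varphi(z^{u''})$. Order $\N^{2s}$
by the weight $|u'|+|u''|$, and then lexicographically. Call $u$
\emph{standard} if $b_u$ is not a $K$-linear combination of earlier monomials.
By Lemma~\ref{lemma:AF}, multiplying $b_u$ by $z^{v'}$ on the left and by
$\varphi(z^{v''})$ on the right gives a unit multiple of $b_{u+v}$, plus an
$R$-linear combination of monomials of smaller weight. So the non-standard
exponents are stable under adding elements of $\N^{2s}$. By Dickson's lemma,
finitely many of them are minimal. For each of these, choose an expression of
$b_u$ in terms of earlier monomials.

Let $\zeta$ avoid the poles of the coefficients in these expressions, and let
$R'\subset K$ be the local ring at~$\zeta$. Multiplying the chosen relations
as above, we see that every non-standard monomial is an $R'$-linear
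combination of earlier ones. Hence the standard monomials form a basis of
$\cA_R\otimes R'$, and they remain independent in $\cA_\zeta$. Those of weight
at most $2N$ span a space containing $F_N\varphi(F_N)$, and they lie in
$F_{2N}\varphi(F_{2N})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $\zeta$ be a primitive $2p$-th root of unity, with $p$ an odd prime so
large that Lemma~\ref{lemma:flat} applies. It is enough to prove the bound in
$\cA_\zeta$, with a constant independent of~$p$.

By Bonahon and Wong \cite{BW} (see also \cite{FKL}), there is an injective,
$\MCG(\Sigma)$-equivariant homomorphism $\Fr$ from $\C[\cX]$ to the center of
$\cA_\zeta$. It sends a simple closed curve $z$ to the Chebyshev polynomial
$T_p(z)$, which is monic of degree~$p$.

Suppose that $y_1,\dots,y_\rho\in F_a$ are independent over $\Fr(\C[\cX])$.
Since $\Fr(U^j)\subset F_{Cpj}$, we get
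$\rho\dim U^j\leqslant\dim F_{Cpj+a}$. Letting $j\to\infty$ gives
$\rho\leqslant Cp^{2m}$. We take such a family with $\rho$ maximal.

Let $V$ be the span of the $z^u$ with all $u_i<p$. Euclidean division by $T_p$
shows that $F_N\subset\Fr(U^j)V$, where $j=\lfloor N/p\rfloor$. Hence
\[ F_N\varphi(F_N)\subset\Fr\big((U+\varphi U)^{2j}\big)\,V\varphi(V). \]
By maximality of $\rho$, there are a non-zero $h\in\C[\cX]$ and an integer
$j_0$ such that $\Fr(h)V\varphi(V)\subset\sum_i\Fr(U^{j_0})y_i$.
Multiplication by $\Fr(h)$ is injective, so
\[ \dim F_N\varphi(F_N)\leqslant\rho\,\dim\,(U+\varphi U)^{2j+j_0}. \]
By \eqref{eq:hilbert}, the right side is at most
$Cp^{2m}\deg\varphi\cdot(N/p)^{2m}$ for large $N$. The powers of $p$ cancel.
\end{proof}

\subsection{Counting with vacuum operators}
The module $\Sk(H)$ has a basis $(v_c)$ indexed by the admissible colorings
$c$ of a trivalent spine, with $v_0$ the empty link. Write $|c|$ for the
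largest color. The number of colorings with $|c|\leqslant N$ is at least a
constant times~$N^m$.

\begin{lemma}[Belletti {\cite[Section 3]{Bel}}]\label{lemma:vacuum}
There is a constant $C_1$ with the following property. For all $N\geqslant1$
and $|c|\leqslant N$, there is $V_c\in F_{C_1N}$ such that
$V_c\,v_{c'}=\delta_{c,c'}\,v_0$ whenever $|c'|\leqslant N$.
\end{lemma}

Belletti uses a different filtration. His operator is the spine colored by $c$
and pushed into $\Sigma$, multiplied by a polynomial of degree $2N$ in each of
the $m$ meridians of the spine. It therefore lies in $F_{C_1N}$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}(1)]
View $M(\varphi)$ as $H\cup(\Sigma\times[0,1])\cup H$. Taking unions of skeins
gives a trilinear map $\langle v',a,v\rangle\in\Sk(M(\varphi))$ with
\[ \langle v'b',a,bv\rangle=\langle v',b'a\varphi(b),v\rangle
\qquad(a,b,b'\in\cA). \]
Every link can be pushed into the middle piece. So there are
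$a_1,\dots,a_d$ in some $F_{N_0}$ such that the $\langle v_0,a_i,v_0\rangle$
form a basis of $\Sk(M(\varphi))$.

Let $V'_c$ be the operators of Lemma~\ref{lemma:vacuum} for the right action
on the first handlebody. Pairing with $v_c$ and $v_{c'}$ shows that the
elements $V'_c\,a_i\,\varphi(V_{c'})$, for $|c|,|c'|\leqslant N$ and
$1\leqslant i\leqslant d$, are independent in~$\cA$. They lie in
$F_{C_1N+N_0}\,\varphi(F_{C_1N})$, and their number is at least a constant
times $dN^{2m}$. Proposition~\ref{prop:growth} gives $d\leqslant
C\deg\varphi$.
\end{proof}

\section{Skein modules of Dehn fillings}
\label{sec:fillings}

\subsection{Fillings as coinvariants}
Let $\TT$ be the quantum torus with basis $(X^v)_{v\in\Z^2}$ and product
$X^uX^v=A^{\det(u,v)}X^{u+v}$. Let $\GG$ be obtained from $\TT$ by adjoining
an involution $\sigma$ with $\sigma X^v=X^{-v}\sigma$, and put
$e=(1+\sigma)/2$. Frohman and Gelca \cite{FG} identify the skein algebra $\cT$
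of the torus with the invariant subalgebra $\TT^\sigma\simeq e\GG e$. The
simple closed curve of slope $v$ corresponds to $X^v+X^{-v}$.

\begin{lemma}\label{lemma:filling}
Let $W(\alpha)$ be the filling of a boundary torus of $W$ along the slope
$\alpha$, and let $\widetilde\Sk=\GG e\otimes_\cT\Sk(W)$. Then
\[ \Sk(W(\alpha))\simeq
\widetilde\Sk\big/\big((X^\alpha+1)\widetilde\Sk+(\sigma+1)\widetilde\Sk\big).\]
\end{lemma}

\begin{proof}
Consider the algebra of skeins in $T^2\times[0,1]$ with two endpoints on each
side. We first recall why its identity is a sum $\sum a_ib_i$ of tangles that
factor through the empty set of points; compare \cite{GJV}. Modulo such
tangles, the half twist of the two strands is a scalar $A^{\pm1}$. Let $x,y$
be the braids that push the first point around the two directions of the
torus. Their commutator is a full twist, so $xy=A^{\pm2}yx$. The braid that
translates both points in the first direction commutes with $y$, and it
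differs from $x^2$ by inserting half twists. So $x^2$ commutes with $y$. As
$A^4\neq1$, the quotient algebra is zero.

Let $V$ be the solid torus, and write $\Sk(V)=\cT/I$ as a right module. The
map $\Sk(W)\to\Sk(W(\alpha))$ is onto, and its kernel is spanned by handle
slides \cite{Prz}. A handle slide has the form $\delta w$. Here $w$ is a
tangle in $W$ with two endpoints, and $\delta$ is the difference of two arcs
in a collar which become isotopic in $V$. Then
$\delta w=\sum(\delta a_i)(b_iw)$ with $\delta a_i\in I$. So the kernel is
$I\Sk(W)$, and $\Sk(W(\alpha))=\Sk(V)\otimes_\cT\Sk(W)$.

It remains to identify $\Sk(V)$ with $\mathcal Re$, where
$\mathcal R=\GG/((X^\alpha+1)\GG+(\sigma+1)\GG)$. Complete $\alpha$ to a basis
$(\alpha,\beta)$ of $\Z^2$. The elements $e_j=X^{j\beta}e$ with $j\geqslant1$
form a basis of $\mathcal Re$, and $e_0=0$. The curves $\alpha$ and $\beta$
generate $\cT$, and they act by
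\[ e_j\,\alpha=-(A^{2j}+A^{-2j})\,e_j,\qquad e_j\,\beta=e_{j+1}+e_{j-1}. \]
This is their action on the core of $V$ colored by $j-1$.
\end{proof}

\subsection{An index formula for one torus}
Fix a basis $(\lambda,\mu)$ of $\Z^2$ and put $Q=X^\lambda$. In this
subsection the scalars are extended to an arbitrary field $F\supset K$. For a
$\TT$-module $\cN$ and a primitive vector $v$, let $\rk_v\cN$ be the rank of
$\cN$ over $F[X^{\pm v}]$. We set $\rk_{jv}=|j|\rk_v$ for $j\in\Z$. For a
$\GG$-module, we put
\[ \Fill_k\,\cN=\cN/\big((X^{\mu+k\lambda}+1)\cN+(\sigma+1)\cN\big),
\qquad\Fib_x\,\cN=\cN/(Q-x)\cN. \]

\begin{proposition}\label{prop:index}
Let $\cN$ be a $\GG$-module such that $r=\rk_\lambda\cN$ and
$r'=\rk_\mu\cN$ are finite.
\begin{enumerate}
\item All the ranks are finite, and
$\rk_{u+v}\cN\leqslant\rk_u\cN+\rk_v\cN$.
\item For $v$ primitive and $x\in F^*$, the operator $X^v-x$ on $\cN$
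satisfies $\dim\ker\leqslant r+r'$ and $\dim\coker-\dim\ker=\rk_v\cN$.
\item Let $f$ be the largest of the $\dim\Fib_x\,\cN$ for
$x\in\{\pm1,\pm A\}$. Then for all $k\in\Z$,
\[ \tfrac12\rk_{\mu+k\lambda}\cN-3r-2f\;\leqslant\;\dim\Fill_k\,\cN
\;\leqslant\;(|k|+2)(r+r'). \]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $F$ is algebraically closed. A non-zero $\TT$-module cannot
be torsion over both $F[Q]$ and $F[X^\mu]$. Indeed, if $y$ is an eigenvector
of $Q$, the vectors $X^{j\mu}y$ have distinct eigenvalues. Since ranks are
additive, $\cN$ has length at most $r+r'$ over~$\TT$. A simple module in which
$X^v-x$ has a kernel is $\TT/\TT(X^v-x)$, and that kernel is a line. This
proves the bound on $\dim\ker$.

Below, \emph{torsion} means torsion over $F[Q^{\pm1}]$. We examine two kinds
of modules, and then reduce to them.

\emph{Torsion modules of finite length.} Such a module is the sum of the
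generalized eigenspaces $\cN_x$ of $Q$. These have finite dimension, and $X^v$
permutes them, multiplying $x$ by $A^{2\det(\lambda,v)}$. If
$v\neq\pm\lambda$, the module is free over $F[X^{\pm v}]$, of rank
$|\det(\lambda,v)|$ times its length. If $v=\pm\lambda$, the rank and the
index are both zero. So (2) holds.

\emph{The modules $\TT/\TT L$ with $L\neq0$.} Let $[a,b]$ be the smallest
interval containing $\det(v,w)$ for all monomials $X^w$ of $L$. Euclidean
division gives $\rk_v=b-a$, which is a seminorm in~$v$. Put
$\mathcal R=\TT/(X^v-x)\TT$. The snake lemma gives an exact sequence
\begin{equation}\label{eq:snake}
0\to\ker(X^v-x)\to\mathcal R\xrightarrow{\ \cdot L\ }\mathcal R
\to\coker(X^v-x)\to0.
\end{equation}
The space $\mathcal R$ has the basis $y_j=X^{jw}$, $j\in\Z$, where
$\det(v,w)=1$. We have $y_jL=\sum_{i=a}^bL_i(A^{2j})\,y_{j+i}$, where the
$L_i$ are Laurent polynomials and $L_a,L_b\neq0$. So the extreme coefficients
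are non-zero for large $|j|$. Hence, for $J\ll0\ll J'$, the kernel and the
cokernel are those of the restriction
\begin{equation}\label{eq:window}
\langle y_J,\dots,y_{J'}\rangle\longrightarrow
\langle y_{J+a},\dots,y_{J'+b}\rangle.
\end{equation}
The index is therefore $b-a$, and (2) holds.

\emph{Reduction.} A simple $\TT$-module is torsion or torsion-free. In the
second case, let $y$ be a generator. Its annihilator in the principal ideal
ring $F(Q)[X^{\pm\mu}]$ is generated by a non-zero $L\in\TT$ whose
coefficients in $F[Q^{\pm1}]$ are coprime. This $L$ is unique up to a unit
of~$\TT$. The kernel of $\TT/\TT L\to\TT y$ is a torsion module of finite
length. By additivity, (2) holds for every $\cN$. We also obtain that
$v\mapsto\rk_v\cN$ is the sum of a seminorm and a multiple of
$|\det(\lambda,v)|$. This proves (1) when $u$ is a multiple of $\lambda$. Now
that all ranks are known to be finite, the argument applies with any primitive
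vector in place of $\lambda$, and (1) follows. The upper bound in (3) is a
consequence of (1) and (2).

\emph{The lower bound.} Let $s$ be an involution of the form $X^w\sigma$, and
suppose that $sX^vs=x^2X^{-v}$. Then $s'=-xX^{-v}s$ is an involution, and
$s(X^v-x)=(X^v-x)s'$. The Lefschetz number
\[ \Lef(v,x,s)=\tr\big(s\mid\coker(X^v-x)\big)
-\tr\big(s'\mid\ker(X^v-x)\big) \]
is additive in exact sequences of $\GG$-modules. Put $\alpha=\mu+k\lambda$.
The space $\Fill_k\,\cN$ is the $(-1)$-eigenspace of $\sigma$ on
$\coker(X^\alpha+1)$. So by (2),
\begin{equation}\label{eq:half}
\dim\Fill_k\,\cN\geqslant
\tfrac12\big(\rk_\alpha\cN-\Lef(\alpha,-1,\sigma)\big).
\end{equation}
The companion involution here is $\sigma'=X^{-\alpha}\sigma$. Each of $\sigma$
and $\sigma'$ fixes two eigenvalues $x$ of $Q$. They are $\pm1$ for $\sigma$,
and $\pm A$ or $\pm A^{-1}$ for $\sigma'$. Summing over these, we define
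\[ \Delta(\cN)=\Lef(\alpha,-1,\sigma)-\tfrac12\sum_x\Lef(\lambda,x,\sigma)
+\tfrac12\sum_x\Lef(\lambda,x,\sigma'). \]

We claim that $\Delta$ vanishes on torsion modules. The operator $X^\alpha$
moves the eigenspaces one step along each orbit $xA^{2\Z}$. In each orbit,
choose a non-empty finite interval, so that the union of these intervals is
stable under $\sigma'$. Let $V'$ be the sum of the corresponding eigenspaces,
and let $V=V'+X^\alpha V'$. Then $V$ is stable under $\sigma$, and
$X^\alpha+1\colon V'\to V$ is injective with the same cokernel as on the whole
module. Only fixed eigenspaces contribute to traces, so
\[ \Lef(\alpha,-1,\sigma)=\sum_x\tr(\sigma\mid\cN_x)
-\sum_x\tr(\sigma'\mid\cN_x). \]
On the other hand, $xQ^{-1}$ acts trivially on the graded pieces of the
$(Q-x)$-adic filtration of $\cN_x$. So for $s=\sigma,\sigma'$ we have
$\Lef(\lambda,x,s)=2\tr(s\mid\cN_x)$. The claim follows.

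Next, take a simple torsion-free $\GG$-module, and choose the vector $y$ above
to be an eigenvector of $\sigma$. It generates the module over~$\TT$. By
uniqueness, $\sigma L\sigma$ is a unit multiple of $L$. So $\TT/\TT L$ is a
$\GG$-module, and by the claim it has the same value of $\Delta$. For each of
the five Lefschetz numbers, the sequence \eqref{eq:snake} is equivariant. The
involutions act on the two copies of $\mathcal R$ by reflections of the index
$j$, up to scalars. Choosing the intervals in \eqref{eq:window} symmetric, we
see that each Lefschetz number is a difference of two traces in $\{0,\pm1\}$.
Hence $|\Delta|\leqslant6$ for such a module.

The module $\cN$ has at most $r$ torsion-free composition factors, so
$|\Delta(\cN)|\leqslant6r$. The operator $X^{\pm\mu}$ identifies $\Fib_x$ with
$\Fib_{A^2x}$, and (2) shows that $\dim\ker(Q-x)\leqslant\dim\Fib_x$. So each
$|\Lef(\lambda,x,s)|$ is at most $2f$. Thus
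$|\Lef(\alpha,-1,\sigma)|\leqslant6r+4f$, and \eqref{eq:half} concludes the
proof.
\end{proof}

\begin{corollary}\label{cor:24}
For all but at most $24$ integers $k$, we have
$\dim\Fill_k\,\cN\geqslant\rk_\lambda\cN$.
\end{corollary}

\begin{proof}
We may divide $\cN$ by its torsion submodule. Then $f=r$ by (2). By (3), the
inequality holds unless $\rk_{\mu+k\lambda}\cN<12r$. If $k$ and $k'$ are two
such exceptions, (1) gives $|k-k'|\,r<24r$.
\end{proof}

\subsection{Several tori}
Let $\cN$ be a module over $\GG^{\otimes t}$, with coefficients in $K$. For
$\mathbf s\in\{\lambda,\mu\}^t$, let $\rk_{\mathbf s}\cN$ be its rank over the
commutative ring generated by the $X^{\pm\mathbf s_i}$, one from each factor.
For $k\in\Z^t$, let $\Fill_k\,\cN$ be the result of applying $\Fill_{k_i}$ in
each factor.

\begin{proposition}\label{prop:several}
Let $E\subset\Z$ be finite and non-empty. There is $c=c(t,E)>0$ with the
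following property. Suppose that $\cN$ is torsion-free over
$K[Q_1^{\pm1},\dots,Q_t^{\pm1}]$ and that all $\rk_{\mathbf s}\cN$ are finite.
Then, for a proportion at least $1-24t/|E|$ of the $k\in E^t$,
\[ \dim\Fill_k\,\cN\geqslant c\,\max_{\mathbf s}\rk_{\mathbf s}\cN. \]
\end{proposition}

\begin{proof}
In each factor we may apply one of the following operations: $\lambda$ or
$\mu$, meaning extension of scalars to $K(X^\lambda)$ or $K(X^\mu)$; or
$\Fill_k$ with $k\in E$; or $\Fib_x$. Operations in different factors commute.
For a $t$-tuple $\mathbf o$ of operations, let $D(\mathbf o)$ be the dimension
of the result over the field of fractions in all the localized variables.
Applying operations in all factors but one gives a $\GG$-module over such a
field. By Proposition~\ref{prop:index} and induction, all the $D(\mathbf o)$
are finite. Let $e_0=\max_{k\in E}|k|$. The same proposition shows that
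replacing an entry $\Fill_k$ by a suitable one of $\lambda,\mu$ divides $D$ by
at most $2e_0+4$.

Put $\beta=4^t(e_0+5)(2e_0+4)^t$. Choose $\mathbf s$ maximizing
$\beta^{n(\mathbf s)}D(\mathbf s)$, where $n(\mathbf s)$ is the number of
entries equal to $\lambda$. Then $D(\mathbf s)$ is at least $\beta^{-t}$ times
the largest rank. Moreover $D(\mathbf s')\leqslant D(\mathbf s)/\beta$
whenever $n(\mathbf s')>n(\mathbf s)$.

We first replace the entries $\mu$ of $\mathbf s$ by $\Fill_{k_i}$, one at a
time, with arbitrary $k_i\in E$. We claim that after $j$ steps the tuple
$\mathbf o$ satisfies $D(\mathbf o)\geqslant4^{-j}D(\mathbf s)$. Consider the
next entry $\mu$, in position $i$, and the numbers $r,r',f$ of the
corresponding $\GG$-module. We have $r'=D(\mathbf o)$. To bound $r$ and $f$,
replace the entries $\Fill$ by $\lambda$ or $\mu$. Once this is done, $Q_i-x$
is injective, because localization is exact. So by
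Proposition~\ref{prop:index}(2), the entries $\Fib_x$ and $\lambda$ in
position $i$ give the same value of $D$. The resulting tuple has more entries
$\lambda$ than $\mathbf s$. Therefore
\[ r,\,f\leqslant(2e_0+4)^tD(\mathbf s)/\beta. \]
By parts (1) and (3) of Proposition~\ref{prop:index}, the next value of $D$ is
at least
\[ \tfrac12(r'-e_0r)-3r-2f\geqslant\tfrac12D(\mathbf o)-4^{-t}D(\mathbf s)
\geqslant4^{-j-1}D(\mathbf s). \]
This proves the claim.

We then replace the entries $\lambda$, one at a time. By
Corollary~\ref{cor:24}, given the earlier choices, $D$ does not decrease
except for at most $24$ values of $k_i$. We may take $c=(4\beta)^{-t}$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

\subsection{Drilling two pants decompositions}
Let $\cD$ be the set of essential curves in $\Sigma$ that bound discs in $H$.
Fix a pants decomposition $P\subset\cD$. For $k\in\Z^m$, let $\tau^k$ be the
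corresponding multitwist along~$P$.

A \emph{closing piece} $Y$ is either the disjoint union of two handlebodies or
a copy of $\Sigma\times[0,1]$, with each of its two boundary components
identified with $\Sigma$. We obtain a closed oriented manifold $Y[\varphi]$ by
gluing $Y$ to $\Sigma\times[0,1]$, by the identity at level $0$ and by
$\varphi$ at level $1$. Given $a,b\in\MCG(\Sigma)$, the handlebodies with disc
sets $a^{-1}\cD$ and $b\cD$ give $Y[\varphi]=M(a\varphi b)$. The mapping
cylinder of $ba$ gives $Y[\varphi]=B(a\varphi b)$.

We call $Y$ \emph{rigid} if the complement of the two copies of $P$ in its
boundary has a complete hyperbolic metric of finite volume with totally
geodesic boundary. By Thurston's hyperbolization of pared manifolds (see
\cite{Mor,KMS}), a product is rigid when its two pants decompositions have no
common curve. A pair of handlebodies is rigid when $P$ is at distance at least
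$3$ from both disc sets in the curve complex.

\begin{proposition}\label{prop:lower}
Let $Y$ be a rigid closing piece and $E\subset\Z$ a finite non-empty set.
There is $c=c(Y,E)>0$ with the following property. If $P$ and $\varphi P$ have
no common curve, then for a proportion at least $1-48m/|E|$ of the pairs
$(k,k')\in E^m\times E^m$,
\[ \dim\Sk\big(Y[\tau^k\varphi\tau^{k'}]\big)\geqslant c\deg\varphi. \]
\end{proposition}

The proof occupies the rest of this section. Let $W$ be the exterior of the
link $(P\times\{0\})\cup(\varphi P\times\{1\})$ in $Y[\varphi]$. It has $t=2m$
boundary tori. Let $\mu_i$ be the meridians and $\lambda_i$ the longitudes
given by the surfaces. With suitable orientations, the filling along the
slopes $\mu_i+k_i\lambda_i$ is $Y[\tau^k\varphi\tau^{k'}]$, where
$(k_1,\dots,k_t)=(k,k')$.

The interior of $W$ is a union of hyperbolic manifolds along totally geodesic
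thrice-punctured spheres. So it is hyperbolic of finite volume. We recall the
following facts from Thurston's Dehn surgery theory \cite{NZ}. The holonomy
belongs to a holomorphic family $\rho_u$, for $u$ near $0$ in $\C^t$, and the
character variety has dimension $t$ there. The family has finitely many lifts
to $\mathrm{SL}_2(\C)$. In each lift, $\lambda_i$ and $\mu_i$ have holomorphic
eigenvalues $l_i=\pm e^{u_i/2}$ and $m_i$ on a common eigenvector, and
\begin{equation}\label{eq:NZ}
\sum_i\pm\,d\log l_i\wedge d\log m_i=0.
\end{equation}
The long Dehn fillings are hyperbolic. Their parameters satisfy
$u_i\sim2\pi\sqrt{-1}/(p_i+q_i\theta_i)$, where the $\theta_i$ are the cusp
shapes and the $(p_i,q_i)$ are the slopes.

Let $\cO$ be the ring of holomorphic germs at $u=0$. The filling parameters
tend to $0$ along a dense set of directions, so no non-zero germ vanishes at
all of those near~$0$. The holonomy of each filling lifts to
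$\mathrm{SL}_2(\C)$, and $\cO$ is a domain. We can therefore choose the lift
of the family so that:
\begin{itemize}
\item[$(*)$] no non-zero germ vanishes at all the small filling parameters $u$
for which $\rho_u$ is a lift of the holonomy of the filled manifold.
\end{itemize}
Let $\cZ\subset(\C^*)^{2t}$ be the Zariski closure of the germ $(l_i,m_i)_i$.
It is irreducible of dimension $t$, and it is Lagrangian by \eqref{eq:NZ}.

\subsection{The degree of the eigenvalue variety}
We measure $\deg\cZ$ in the embedding $x\mapsto(x,x^{-1})$ of the torus in
$\C^{4t}$.

\begin{lemma}\label{lemma:compare}
We have $\deg\varphi\leqslant C\deg\cZ$, where $C$ depends only on $Y$.
\end{lemma}

\begin{proof}
The traces of the $\lambda_i$ are $2m$ algebraically independent elements
of~$\cO$. They come from the surface $\Sigma\times\{1/2\}$, so restriction to
this surface gives an injection $\C[\cX]\to\cO$. They also come from $Y$. The
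character variety of $Y$, by which we mean the product over its components, is
irreducible of dimension $2m$. So its function field has a finite basis
$h_1=1,h_2,\dots,h_r$ over the field generated by these traces. We choose the
$h_j$ among the regular functions, depending only on~$Y$.

Push the curve $z_j$ into $Y$ across level $0$, or the curve $\varphi(z_j)$
across level $1$. In this way it is written as a word in elements of
$\pi_1(Y)$ and in the meridians, and this word does not depend on $\varphi$.
Each meridian commutes with its longitude, which lies in $\pi_1(Y)$, and
\[ \rho_u(\mu_i)=m_i+\frac{m_i-m_i^{-1}}{l_i-l_i^{-1}}\,
\big(\rho_u(\lambda_i)-l_i\big). \]
So the trace of the curve is a fixed combination of the $h_j$ with
coefficients in the ring $\C(l_1,\dots,l_t)[m_1^{\pm1},\dots,m_t^{\pm1}]$. The
same is true of its product with any $h_j$.

Let $L_N\subset\cO$ be the space of polynomials of degree at most $N$ in the
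$l_i^{\pm1}$ and $m_i^{\pm1}$. Clearing denominators, we find a non-zero
polynomial $d$ in the $l_i$ and a constant $C$, depending only on $Y$, with
$d\,(U+\varphi U)\,h_j\subset\sum_iL_Ch_i$ for all $j$. Thus
\[ d^N(U+\varphi U)^N\subset\sum_iL_{CN}\,h_i. \]
As $\dim L_N\sim\deg\cZ\cdot N^{2m}/(2m)!$, the lemma follows from
\eqref{eq:hilbert}.
\end{proof}

For $\mathbf s\in\{\lambda,\mu\}^t$, let $\pi_{\mathbf s}\colon\cZ\to(\C^*)^t$
be the projection which keeps $l_i$ or $m_i$ according to $\mathbf s_i$. Its
degree is taken to be $0$ if it is not dominant.

\begin{lemma}\label{lemma:lagrangian}
We have $\deg\cZ\leqslant C\max_{\mathbf s}\deg\pi_{\mathbf s}$, where $C$
depends only on $t$.
\end{lemma}

\begin{proof}
Let $\Log x=(\log|x_j|)_j$, and give the tori the flat K\"ahler form
$\Omega=dd^c|\Log|^2$. A Lagrangian subspace of $\C^{2t}$ is mapped
isomorphically by at least one of the $2^t$ projections $\pi_{\mathbf s}$.
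Since the Lagrangian Grassmannian is compact, the volume form on the smooth
part of $\cZ$ is at most $C$ times the sum of the pullbacks of the volume form
of $(\C^*)^t$. Let $\cZ_\varrho$ be the part of $\cZ$ where
$|\Log|\leqslant\varrho$. We obtain
\[ \int_{\cZ_\varrho}\Omega^t\leqslant
C\varrho^t\max_{\mathbf s}\deg\pi_{\mathbf s}. \]

With the usual normalization, $\deg\cZ=\int_\cZ(dd^c\psi_0)^t$, where
$\psi_0=\frac12\log\big(1+\sum_j(|x_j|^2+|x_j|^{-2})\big)$. We have
$0<\psi_0\leqslant|\Log|+C$. Put $\psi_1=\frac2\varrho|\Log|^2-\frac\varrho2$.
For large $\varrho$, we have $\psi_1<\psi_0$ on $\cZ_{\varrho/2}$, and
$\psi_1>\psi_0$ near the boundary of $\cZ_\varrho$. Let $\psi$ be a
regularized maximum of these two plurisubharmonic functions. By Stokes'
theorem,
\[ \int_{\cZ_{\varrho/2}}(dd^c\psi_0)^t\leqslant
\int_{\cZ_\varrho}(dd^c\psi)^t=\int_{\cZ_\varrho}(dd^c\psi_1)^t
=\Big(\frac2\varrho\Big)^t\int_{\cZ_\varrho}\Omega^t. \]
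Now let $\varrho\to\infty$.
\end{proof}

\subsection{From eigenvalues to skeins}
Putting $A=-1$ turns a skein with coefficients in $R$ into a function on
characters. The next lemma shows that torsion in the skein module is invisible
along the family $\rho_u$. The argument is the one Detcherry uses for
peripheral ideals in \cite{Det}.

\begin{lemma}\label{lemma:torsion}
If $y\in\Sk(W,R)$ vanishes in $\Sk(W)$, then the germ $y(\rho_u)$ is zero.
\end{lemma}

\begin{proof}
By $(*)$, it is enough to show that $y(\chi)=0$ when $\chi$ is the character
of a lifted holonomy of a closed hyperbolic filling $M$. Such a character is
isolated and non-central. We use the following result \cite[Theorem 3.4 and
Proposition 4.1]{Det}. Let $p$ be a large prime, $\xi$ a primitive $2p$-th
root of unity, and $O$ the local ring at a prime $\mathfrak p\mid p$ of a
number field containing $\xi$ and the values of $\chi$. Then $\Sk(M,O)$, with
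$A=\xi$, has a free direct summand whose reduction modulo $\mathfrak p$ is the
local ring of the character scheme at a Frobenius twist of $\chi$. The
projection of a link reduces to its trace function.

We may assume that $y$ has coefficients in $\Z[A^{\pm1}]$. For large $p$ it is
a torsion element of $\Sk(M,O)$, so its projection to the free summand is
zero. Therefore $y(\chi)\equiv0$ modulo $\mathfrak p$. This holds for
infinitely many primes, so $y(\chi)=0$.
\end{proof}

Let $\widetilde\Sk=(\GG e)^{\otimes t}\otimes_{\cT^{\otimes t}}\Sk(W)$. Let
$\cN$ be its quotient by the torsion submodule over
$K[Q_1^{\pm1},\dots,Q_t^{\pm1}]$. It is a $\GG^{\otimes t}$-module.

\begin{lemma}\label{lemma:ranks}
For every $\mathbf s$, we have
$\deg\pi_{\mathbf s}\leqslant\rk_{\mathbf s}\cN<\infty$.
\end{lemma}

\begin{proof}
The module $\Sk(W)$ has finite rank over the polynomial ring generated by one
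essential curve on each boundary torus \cite{BD,Bel}. It is the part of
$\widetilde\Sk$ fixed by all the $\sigma_i$. Every other joint eigenspace of
the $\sigma_i$ is mapped into it by a product of factors
$X^{\mathbf s_i}-X^{-\mathbf s_i}$. So the ranks are finite.

For $y\in\TT^{\otimes t}$ with coefficients in $R$, let $\bar y$ be the
Laurent polynomial obtained by putting $A=-1$, $X^{\lambda_i}=-l_i$ and
$X^{\mu_i}=-m_i$. On $\cT^{\otimes t}$ this is evaluation on characters. We
claim that if $y$ kills the empty link in $\cN$, then $\bar y$ vanishes
on~$\cZ$.

There is a polynomial $h$ in the $Q_i$ over $R$, with $\bar h\neq0$, such that
$hy$ kills the empty link in $\widetilde\Sk$. Multiply by any monomial $X^v$,
and then by $e^{\otimes t}$. We find that the average of $X^vhy$ under
conjugation by the $\sigma_i$ kills the empty link in $\Sk(W)$. By
Lemma~\ref{lemma:torsion}, the sum of $\overline{X^v}\,\bar h\,\bar y$ over
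the orbit of any point of $\cZ$ under the $t$ inversions is zero. Laurent
polynomials separate the points of an orbit, so $\bar h\bar y$ vanishes on
$\cZ$. The $l_i$ are independent on $\cZ$, so $\bar h$ does not. The claim
follows.

Suppose that $\pi_{\mathbf s}$ is dominant. Choose monomials $y_j$ such that
the $\bar y_j$ form a basis of $\C(\cZ)$ over the function field of the
target. A non-trivial relation between the elements $y_j\cdot\emptyset$ of
$\cN$, over the ring generated by the $X^{\pm\mathbf s_i}$, can be scaled so
that its coefficients are defined over $R$ and do not all vanish at $A=-1$. By
the claim, it would give a non-trivial relation between the $\bar y_j$. So
these $\deg\pi_{\mathbf s}$ elements are independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Lemmas~\ref{lemma:compare}, \ref{lemma:lagrangian} and~\ref{lemma:ranks},
$\max_{\mathbf s}\rk_{\mathbf s}\cN\geqslant c\deg\varphi$. By
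Lemma~\ref{lemma:filling}, the module $\Sk(Y[\tau^k\varphi\tau^{k'}])$ equals
$\Fill_{(k,k')}\widetilde\Sk$, which maps onto $\Fill_{(k,k')}\,\cN$. Apply
Proposition~\ref{prop:several} with $t=2m$.
\end{proof}

\section{Random gluings}
\label{sec:random}

We use Maher's theorem \cite{Mah}: the distance between $\cD$ and
$\omega_n\cD$ in the curve complex is at least a positive constant times $n$,
with probability tending to one. In particular the Teichm\"uller drift $\ell$
is positive.

\begin{proof}[Proof of Theorem~\ref{thm:degree}(2)]
Choose a finite set $E$ of even integers with $48m/|E|<\varepsilon$. Let
$\eta$ be the uniform measure on $\{\tau^k:k\in E^m\}$. Each of these
multitwists is a square, and $\nu$ is symmetric with generating support. So
they all lie in the support of $\nu^{*L}$ for some even $L$. We can therefore
write
\[ \nu^{*L}=p\,\eta+(1-p)\,\eta' \]
with $p>0$ and $\eta'$ a probability measure. A block of $L$ steps of the walk
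may be sampled by tossing a coin with success probability $p$, and drawing
from $\eta$ on success and from $\eta'$ otherwise. Choose $J$ with
$(1-p)^J<\varepsilon$.

Let $n_0$ be an integer to be chosen. For large $n$, cut the walk into five
independent parts:
\[ \omega_n=\omega'\cdot(J\text{ blocks})\cdot\omega''\cdot
(J\text{ blocks})\cdot\omega''', \]
where $\omega'$ and $\omega'''$ have $n_0$ steps each. With probability at
least $1-2\varepsilon$, both groups of blocks contain a success. Selecting the
first success in each group, we get
\[ \omega_n=a\,\tau^k\,\varphi\,\tau^{k'}\,b. \]
Conditionally on the coins and on all other steps, $(k,k')$ is uniform in
$E^m\times E^m$. Moreover $a=\omega'w_1$, $\varphi=w_2\omega''w_3$ and
$b=w_4\omega'''$, where the $w_i$ have word length at most $JL$. So the $w_i$
move $P$ by a distance bounded independently of $n_0$ and~$n$.

Recall that $P\subset\cD$. We apply Maher's theorem to $\omega'$, $\omega'''$
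and $\omega'''\omega'$. It allows us to fix $n_0$ so that, with probability at
least $1-\varepsilon$, the system $P$ is at distance at least $3$ from
$a^{-1}\cD$, from $b\cD$ and from $baP$. Both closing pieces associated with
$(a,b)$ are then rigid. Applied to $\omega''$, the theorem shows that $P$ and
$\varphi P$ have no common curve with probability at least $1-\varepsilon$,
once $n$ is large.

The elements $a$ and $b$ range over a finite set independent of $n$. So
Proposition~\ref{prop:lower} gives a constant $c>0$ such that, with
probability at least $1-6\varepsilon$, both $\Sk(M(\omega_n))$ and
$\Sk(B(\omega_n))$ have dimension at least $c\deg\varphi$. Finally,
$\deg\omega_n\leqslant C\deg\varphi$ by submultiplicativity. Replacing
$\varepsilon$ by $\varepsilon/6$ gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
By Proposition~\ref{prop:degree} and Kingman's subadditive ergodic theorem,
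$\frac1n\log\deg\omega_n$ converges almost surely to a constant $\Lambda$.
Since $d(\omega_n)/n\to\ell$, the same proposition gives
$\ell\leqslant\Lambda\leqslant m\ell$. By Theorem~\ref{thm:degree}, for each
$\varepsilon>0$ the difference $\log\dim\Sk(M(\omega_n))-\log\deg\omega_n$
lies in a fixed bounded interval with probability at least $1-\varepsilon$,
for all large $n$. Dividing by $n$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Viaggi \cite{Via} proved that $\Vol(M(\omega_n))/n$ and $\Vol(B(\omega_n))/n$
converge almost surely to the same constant $v>0$. So the limit is
$\kappa=\Lambda/v$. Kojima and McShane \cite{KM} proved that the volume of a
pseudo-Anosov mapping torus is at most $3\pi|\chi(\Sigma)|$ times the
logarithm of the dilatation. That logarithm is at most $d(\varphi)$. Hence
$v\leqslant6\pi(g-1)\ell\leqslant6\pi(g-1)\Lambda$.
\end{proof}

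\end{document}
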